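\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fct}[thm]{Fact}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bX}{\mathbb{X}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}

\title{Fra\"iss\'e renormings of Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that a Fra\"iss\'e norm on a real Hilbert space is Euclidean as soon as it is twice differentiable at a single point.
  Homogeneity is needed only for lines and planes, and neither separability nor any form of amenability is assumed.
  Without differentiability, we show that every Hilbertian subspace of such a space is $1$-complemented.

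  The main tool is the family of \emph{contact forms} of the norm, which produces a distinguished Euclidean plane in the ultrapower of any non-Euclidean almost transitive renorming.
\end{abstract}

\maketitle

\section*{Introduction}

Metric Fra\"iss\'e theory, as developed by \textsc{Ben Yaacov} \cite{BY}, identifies separable approximately ultra-homogeneous structures with limits of amalgamation classes.
Among Banach spaces, the examples treated there are $\ell^2$ and the Gurarij space.
Ferenczi, Lopez-Abad, Mbombo and Todorcevic \cite{FLMT} added the spaces $L^p[0,1]$ for $p \neq 4,6,8,\ldots$.
They called a space \emph{Fra\"iss\'e} when its homogeneity also applies to almost isometric maps (Definition~\ref{dfn:Fraisse}), and asked whether the list is now complete.

Like Mazur's rotation problem, of which it is a multidimensional version (see the survey \cite{CFR}), this question has an isometric part:
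\begin{quote}
  Is every Fra\"iss\'e norm on a Hilbert space Euclidean?
\end{quote}
The answer is positive if the isometry group is amenable, since one may then average an inner product, following Day and Dixmier.
However, it is not known whether amalgamation implies amenability, and bounded groups of operators on a Hilbert space need not preserve any inner product (see \cite{FR} in this context).
Isometric envelopes \cite{FL} provide another approach to the general question.

We answer the isometric question for all norms with one point of second order regularity.
All spaces are real, and \emph{Hilbertian} means isometric to a Hilbert space.

\begin{thmA}
  Let $X$ be a $2$-Fra\"iss\'e space isomorphic to a Hilbert space.
  Then the duality map of $X$ is linear on every Hilbertian subspace, and every such subspace is $1$-complemented.
\end{thmA}

\begin{thmB}
  Let $X$ be a $2$-Fra\"iss\'e space isomorphic to a Hilbert space.
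  If its norm is twice differentiable at some non-zero point, then $X$ is Hilbertian.
\end{thmB}

In particular, a Fra\"iss\'e space whose squared norm has a coercive Hessian somewhere, as in Finsler geometry, is a Hilbert space (Corollary~\ref{cor:Finsler}).

Averaging over the isometry group is replaced with two constructions.
\begin{itemize}
\item Almost transitivity alone yields a Euclidean plane in an ultrapower, on which the duality map is linear.
  At one of its points the norm is less curved than the parallelogram law would require, and at another it is more curved (Proposition~\ref{prp:Plane}).
\item Homogeneity allows us to rotate this plane.
  Adding Gaussian noise, averaged along the powers of one rotation, we obtain new almost Euclidean planes.
  Their duality map detects the variation of curvature, contrary to Theorem~A.
\end{itemize}

This falls short of the full classification, and also of its isometric part, since we have not been able to remove the differentiability hypothesis from Theorem~B.
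Remark~\ref{rmk:Limits} locates the difficulty.

Several ingredients are classical.
The dual description of the distance to a Hilbert space is due to Lindenstrauss and Pe\l czy\'nski \cite{LP}.
Spreading the smoothness of one point along a dense orbit goes back to Finet \cite{Fin}, and touching ellipses occur in the work of Cabello S\'anchez \cite{CS} on Mazur's problem.
Gaussian concentration is used as in the Milman--Pisier proof of Dvoretzky's theorem \cite{Pis}.

\section{Contact forms}
\label{sec:Contact}

We write $F(x) = \|x\|^2$, and identify a quadratic form $Q$ with the associated symmetric bilinear form, so that $Q(x) = Q(x,x)$.
By an \emph{isometry} of $X$ we mean a surjective linear one.
The space $X$ is \emph{almost transitive} if every orbit of its isometry group in the unit sphere $S_X$ is dense.
We shall repeatedly use the fact that a positive semi-definite form which vanishes at $x$ has $x$ in its kernel.

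\begin{conv}
  Until the end of Section~\ref{sec:Main}, $X$ is almost transitive and isomorphic to a Hilbert space.
  We let $\Lambda \geq 1$ be the square of its Banach--Mazur distance to a Hilbert space, and let
  \begin{gather*}
    \cQ = \{Q : Q \text{ is a quadratic form on } X \text{ and } Q \leq F \leq \Lambda Q\}.
  \end{gather*}
\end{conv}

The set $\cQ$ is invariant under isometries.
By Tychonoff's theorem it is non-empty and compact in the topology of point-wise convergence.
Our goal is to show that $\Lambda = 1$.

\begin{lem}
  \label{lem:Contact}
  For every $x \in S_X$ there are forms $P_x^- \in \cQ$ and $P_x^+ \in \Lambda\cQ$ such that $P_x^-(x) = P_x^+(x) = 1$.
  Moreover, $F$ is differentiable, and if $2Jx$ denotes its derivative at $x$, then
  \begin{gather}
    \label{eq:Taylor}
    0 \leq F(x+v) - F(x) - 2Jx(v) \leq \Lambda F(v) \qquad (x,v \in X).
  \end{gather}
\end{lem}
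\begin{proof}
  Fix $Q \in \cQ$.
  By minimality of $\Lambda$, the supremum of $Q$ on $S_X$ is $1$ and its infimum is $1/\Lambda$.
  By almost transitivity there are isometries $g_n$ with $Q(g_n x) \to 1$, and we let $P_x^-$ be a cluster point of the forms $Q \circ g_n$.
  The form $P_x^+$ is obtained in the same manner from the infimum.

  We have $P_x^- \leq F \leq P_x^+$, with equality at $x$.
  Therefore $P_x^-(x,\cdot) = P_x^+(x,\cdot)$, and we call this functional $Jx$.
  The middle term of \eqref{eq:Taylor} lies between $P_x^-(v)$ and $P_x^+(v)$.
  This proves \eqref{eq:Taylor} for $x \in S_X$, and by homogeneity for all $x$.
\end{proof}

We call $P_x^\pm$ the \emph{contact forms} at $x$, and fix a choice of them.
The map $J$ is the \emph{duality map}: it is homogeneous, $\|Jx\| = \|x\|$, and $Jx(x) = F(x)$.
Since $X$ is reflexive and smooth, $J$ maps $S_X$ onto $S_{X^*}$.
If a form lies above or below $F$ and agrees with it at $x$, then its derivative at $x$ is $2Jx$ as well.

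\begin{fct}[{\cite{LP}}]
  \label{fct:Hilbert}
  Let $C \geq 1$.
  Assume that $\sum F(x_i) \leq C \sum F(y_j)$ for all finite sequences in $X$ such that $\sum f(x_i)^2 \leq \sum f(y_j)^2$ for every $f \in X^*$.
  Then there is a quadratic form $Q$ with $Q \leq F \leq CQ$.
\end{fct}

\begin{dfn}
  Let $0 < \eta < \Lambda - 1$.
  An \emph{$\eta$-certificate} is a pair of finite sequences $(x_i)$, $(y_j)$ of non-zero vectors in $X$ such that
  \begin{gather*}
    \sum x_i \otimes x_i = \sum y_j \otimes y_j, \qquad \sum F(y_j) = 1, \qquad \sum F(x_i) \geq \Lambda - \eta.
  \end{gather*}
\end{dfn}

Certificates exist for every such $\eta$.
Indeed, by Fact~\ref{fct:Hilbert} there are sequences violating its hypothesis for $C = \Lambda - \eta$.
The tensor $\sum y_j \otimes y_j - \sum x_i \otimes x_i$ is then positive, hence a finite sum of squares.
We append the corresponding vectors to $(x_i)$ and normalise.

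The point of the next lemma is that a single certificate works for all members of $\cQ$, including contact forms at points of the certificate itself.

\begin{lem}
  \label{lem:Certificate}
  Let $(x_i)$, $(y_j)$ be an $\eta$-certificate.
  \begin{enumerate}
  \item There are finitely supported probability measures $\mu,\nu$ on $S_X$ such that for every $Q \in \cQ$,
    \begin{gather*}
      \int (\Lambda Q - 1) \, d\mu \leq \eta, \qquad \int (1 - Q) \, d\nu \leq \eta.
    \end{gather*}
  \item For every $f \in S_{X^*}$ we have $\sum f(x_i)^2 \leq 4\Lambda\eta/(\Lambda-1)^2$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For $Q \in \cQ$ we have $\sum Q(x_i) = \sum Q(y_j)$, whence
  \begin{gather}
    \label{eq:Deficit}
    \sum_i (\Lambda Q - F)(x_i) + \Lambda \sum_j (F - Q)(y_j) = \Lambda - \sum_i F(x_i) \leq \eta.
  \end{gather}
  All terms on the left are non-negative.
  For the first item, let $\mu$ give $x_i/\|x_i\|$ a mass proportional to $F(x_i)$, and define $\nu$ likewise from $(y_j)$.
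  Since $\sum F(x_i) \geq 1 = \sum F(y_j)$, both estimates follow from \eqref{eq:Deficit}.

  For the second item, let $Q \in \cQ$, $x \in X$, $z \in S_X$ and $t \in \mathbb{R}$.
  By convexity of $F$,
  \begin{gather*}
    0 \leq (\Lambda Q - F)(x + tz) \leq (\Lambda Q - F)(x) + 2t \bigl( \Lambda Q(x,z) - Jx(z) \bigr) + \Lambda t^2,
  \end{gather*}
  so
  \begin{gather}
    \label{eq:Gradient}
    \bigl( \Lambda Q(x,z) - Jx(z) \bigr)^2 \leq \Lambda \, (\Lambda Q - F)(x).
  \end{gather}
  Choose $z$ with $Jz = f$.
  The quantity $\Lambda Q(x,z)$ equals $\Lambda f(x)$ when $Q = P_z^-$, and equals $f(x)$ when $Q = P_z^+/\Lambda$.
  Apply \eqref{eq:Gradient} to these two forms at $x = x_i$, and sum over $i$ using \eqref{eq:Deficit}.
  We obtain $(\Lambda-1)^2 \sum f(x_i)^2 \leq 4\Lambda\eta$.
\end{proof}

\section{Euclidean planes}
\label{sec:Planes}

Fix a non-principal ultrafilter $\cU$ on $\mathbb{N}$, and let $\bX \supseteq X$ be the corresponding ultrapower.
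Its isometry group is transitive on its unit sphere.
A bounded sequence of quadratic forms on $X$ induces a form on $\bX$, and inequalities with $F$ pass to the limit.
The same holds for \eqref{eq:Taylor}, so the duality map of $\bX$ is the ultrapower of $J$, and we denote it by $J$ too.

\begin{prp}
  \label{prp:Plane}
  Assume that $\Lambda > 1$, and let $Z \subseteq S_X$ be countable.
  Then there are $w,b \in \bX$ such that:
  \begin{enumerate}
  \item The span of $w$ and $b$ is a Euclidean plane with orthonormal basis $(w,b)$, and $J$ is linear on it.
  \item For every $z \in Z$ and $t \in \mathbb{R}$,
    \begin{gather*}
      F(w+tz) + F(w-tz) \leq 2 + 2t^2 \leq F(b+tz) + F(b-tz).
    \end{gather*}
  \end{enumerate}
\end{prp}
\begin{proof}
  Fix $Q \in \cQ$ and enumerate $Z = \{z_k\}_{k \geq 1}$.
  For $w,b \in S_X$ let
  \begin{align*}
    D_n(w,b) = {} & \bigl( P_b^+(w) - 1 \bigr) + \bigl( 1 - P_w^-(b) \bigr) + \bigl( \Lambda Q(w) - 1 \bigr) + \bigl( 1 - Q(b) \bigr) \\
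    & + \sum_{k \leq n} \Bigl[ \bigl( P_{z_k}^+(w) - 1 \bigr) + \bigl( 1 - P_{z_k}^-(b) \bigr) \Bigr].
  \end{align*}
  Every summand is non-negative.
  Let $\mu,\nu$ be as in Lemma~\ref{lem:Certificate}.
  Each summand has integral at most $\eta$ with respect to $\mu \times \nu$: for the first we integrate in $w$ with $b$ fixed, and for the second in $b$ with $w$ fixed.
  As $\eta$ is arbitrary, there are $w_n,b_n \in S_X$ with $D_n(w_n,b_n) < 1/n$.
  Let $w,b \in \bX$ be their limits.

  The sequences $(P_{b_n}^+)$ and $(P_{w_n}^-)$ induce forms $P^+ \geq F \geq P^-$ on $\bX$.
  Both take the value $1$ at $w$ and at $b$.
  Thus $P^+ - P^-$ vanishes on the span of $w$ and $b$.
  For $h$ in this span we obtain $F(h) = P^+(h)$, and therefore $Jh = P^+(h,\cdot)$, which is linear in $h$.

  We also have $\Lambda Q(w) = 1 = Q(b)$, so $Jw = \Lambda Q(w,\cdot)$ and $Jb = Q(b,\cdot)$.
  Hence $\Lambda Q(w,b) = P^+(w,b) = Q(w,b)$.
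  Since $\Lambda > 1$, all three vanish, and the first item follows.

  Finally, let $z \in Z$.
  The form $P_z^+ \geq F$ takes the value $1$ at $z$ and at $w$, while $P_z^- \leq F$ takes the value $1$ at $z$ and at $b$.
  The second item follows from the parallelogram law for these two forms.
\end{proof}

So far we have used only the homogeneity of lines.
We now bring in planes.

\begin{dfn}[{\cite{FLMT}}]
  \label{dfn:Fraisse}
  A Banach space $Y$ is \emph{$k$-Fra\"iss\'e} if for every $\varepsilon > 0$ there is $\delta > 0$ with the following property.
  Whenever $E \subseteq Y$ has dimension at most $k$, and $T\colon E \to Y$ is linear with
  \begin{gather*}
    (1+\delta)^{-1}\|x\| \leq \|Tx\| \leq (1+\delta)\|x\| \qquad (x \in E),
  \end{gather*}
  there is an isometry $g$ of $Y$ with $\bigl\| g|_E - T \bigr\| \leq \varepsilon$.
  The space is \emph{Fra\"iss\'e} if this holds for all $k$.
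\end{dfn}

A $2$-Fra\"iss\'e space is in particular almost transitive.
We let $e(\theta) = (\cos\theta,\sin\theta) \in \ell^2_2$, and for a linear map $T\colon \ell^2_2 \to \bX$ we define
\begin{gather*}
  R(T) = JTe(\pi/4) - \frac{JTe(0) + JTe(\pi/2)}{\sqrt{2}} \in \bX^*.
\end{gather*}

\begin{lem}
  \label{lem:Linear}
  Assume that $X$ is $2$-Fra\"iss\'e and $\Lambda > 1$.
  \begin{enumerate}
  \item Any two isometric embeddings $\ell^2_2 \to \bX$ differ by an isometry of $\bX$.
  \item The map $J$ is linear on every Euclidean plane in $\bX$.
  \item For every $\varepsilon > 0$ there is $\delta > 0$ such that for all linear $T\colon \ell^2_2 \to \bX$, if $\bigl| \|Te(\theta)\| - 1 \bigr| < \delta$ for all $\theta$, then $\|R(T)\| \leq \varepsilon$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Represent two isometric embeddings by linear maps $T_n,T_n'\colon \ell^2_2 \to X$.
  These are asymptotically isometric along $\cU$.
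  Applying Definition~\ref{dfn:Fraisse} to $T_n'T_n^{-1}$, we find isometries $g_n$ of $X$ with $\|g_nT_n - T_n'\| \to 0$ along $\cU$.
  Their ultraproduct proves the first item.

  Isometries commute with $J$, in the sense that $J(gx) = Jx \circ g^{-1}$.
  The second item therefore follows from the first and from Proposition~\ref{prp:Plane}.

  Assume that the third item fails for some $\varepsilon$.
  Passing to representatives of counter-examples, we obtain asymptotically isometric maps $T_n\colon \ell^2_2 \to X$ with $\|R(T_n)\| > \varepsilon$.
  Their ultraproduct is an isometric embedding $T$ with $\|R(T)\| \geq \varepsilon$, contradicting the second item.
\end{proof}

\begin{proof}[Proof of Theorem~A]
  We may assume that $\Lambda > 1$.
  Let $H \subseteq X$ be Hilbertian.
  By Lemma~\ref{lem:Linear}, $J$ is linear on each plane in $H$, and thus on $H$.
  For $x \in X$, the map $h \mapsto Jh(x)$ is then a linear functional on $H$ of norm at most $\|x\|$.
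  Let $Px \in H$ be the vector representing it.
  Then $P$ is a contractive linear projection onto $H$.
\end{proof}

\section{Norms with a point of twice differentiability}
\label{sec:Main}

We only require the weak form of second order differentiability, namely a Taylor expansion.

\begin{dfn}
  The norm is \emph{twice differentiable} at $x \neq 0$ if there are a bounded linear functional $f$ and a bounded quadratic form $q$, called the \emph{Hessian} at $x$, such that
  \begin{gather*}
    F(x+v) = F(x) + 2f(v) + q(v) + o(\|v\|^2) \qquad (v \to 0).
  \end{gather*}
\end{dfn}

\begin{lem}
  \label{lem:Hessian}
  Assume that the norm of $X$ is twice differentiable at some non-zero point.
  Then the norm of $\bX$ has a Hessian $q_x$ at every $x \in S_\bX$, with $0 \leq q_x \leq \Lambda F$, and:
  \begin{enumerate}
  \item For every isometry $g$ of $\bX$ we have $q_{gx}(gv) = q_x(v)$.
  \item The map $x \mapsto q_x$ is uniformly continuous for the norm of quadratic forms.
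  \item There is a bounded function $\omega_1$, tending to zero at zero, such that for all $x \in S_\bX$ and $v \in \bX$,
    \begin{gather}
      \label{eq:DualityExpansion}
      \bigl\| J(x+v) - Jx - q_x(v,\cdot) \bigr\| \leq \omega_1(\|v\|) \, \|v\|.
    \end{gather}
  \end{enumerate}
\end{lem}
\begin{proof}
  We may assume that the given point $x$ lies in $S_X$.
  By \eqref{eq:Taylor} we have $0 \leq q_x \leq \Lambda F$, and
  \begin{gather}
    \label{eq:Expansion}
    \bigl| F(x+v) - 1 - 2Jx(v) - q_x(v) \bigr| \leq \omega(\|v\|) \, \|v\|^2
  \end{gather}
  for all $v$, where $\omega \leq \Lambda$ is continuous, non-decreasing, and vanishes exactly at zero.
  This inequality passes to $\bX$.
  By transitivity it then holds, with the same $\omega$, at every point of $S_\bX$.
  Uniqueness of the Hessian gives the first item.

  Let $x,y,v \in S_\bX$ and $0 < t \leq 1$.
  Applying \eqref{eq:Expansion} to $\pm tv$, at $x$ and at $y$, we get
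  \begin{gather*}
    |q_x(v) - q_y(v)| \leq 2\omega(t) + 4\|x-y\|/t^2,
  \end{gather*}
  which gives the second item.

  For the third, let $s = \|v\| > 0$, $y \in S_\bX$ and $0 < \kappa \leq 1$.
  By convexity and \eqref{eq:Expansion},
  \begin{align*}
    2\kappa s \, J(x+v)(y)
    & \leq F(x+v+\kappa s y) - F(x+v) \\
    & \leq 2\kappa s \bigl( Jx(y) + q_x(v,y) \bigr) + \Lambda \kappa^2 s^2 + 5\omega(2s)s^2.
  \end{align*}
  Taking $\kappa = \sqrt{\omega(2s)/\Lambda}$ yields \eqref{eq:DualityExpansion} with $\omega_1(s) = 3\sqrt{\Lambda\omega(2s)}$.
\end{proof}

We shall use two standard properties of Gaussian vectors.

\begin{fct}[See \cite{Pis}]
  \label{fct:Gaussian}
  Let $\zeta$ be a centred Gaussian vector with values in a finite dimensional subspace of a Banach space $Y$.
  Then $\bE\|\zeta\|^4 \leq C \bigl( \bE\|\zeta\|^2 \bigr)^2$ for an absolute constant $C$.
  Moreover, for every $h \in Y$, the variance of $\|h + \zeta\|$ is at most $\sup_{f \in S_{Y^*}} \bE f(\zeta)^2$.
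\end{fct}

\begin{proof}[Proof of Theorem~B]
  Assume toward a contradiction that $\Lambda > 1$.
  For each $n$ choose an $\eta_n$-certificate $(x_i^n)$, $(y_j^n)$, with $\eta_n \to 0$.
  Let $Z$ consist of the normalisations of all their vectors, let $w,b$ be as in Proposition~\ref{prp:Plane}, and let
  \begin{gather*}
    h(\theta) = \cos\theta \, w + \sin\theta \, b.
  \end{gather*}

  \emph{Step 1: the Hessian varies along the circle.}
  Let $\xi^n = \sum_i \gamma_i x_i^n$, where the $\gamma_i$ are independent standard Gaussian variables.
  It has the same covariance as $\sum_j \gamma_j y_j^n$, so we may define
  \begin{gather*}
    c_n(\theta) = \bE \, q_{h(\theta)}(\xi^n) = \sum_i q_{h(\theta)}(x_i^n) = \sum_j q_{h(\theta)}(y_j^n).
  \end{gather*}
  By the second item of Proposition~\ref{prp:Plane} we have $q_w \leq F \leq q_b$ on $Z$.
  Using the last sum for $\theta = 0$ and the middle one for $\theta = \pi/2$, we see that
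  \begin{gather*}
    c_n(0) \leq 1, \qquad c_n(\pi/2) \geq \Lambda - \eta_n.
  \end{gather*}
  Since $\sum_j F(y_j^n) = 1$, the functions $c_n$ are bounded by $\Lambda$ and equicontinuous, by Lemma~\ref{lem:Hessian}.
  Passing to a sub-sequence of certificates and renumbering, we may assume that they converge uniformly to a continuous $2\pi$-periodic function $c$.
  As $c(0) \neq c(\pi/2)$, the function
  \begin{gather*}
    s(\varphi) = c(\varphi + \pi/4) - c(\varphi)
  \end{gather*}
  is not identically zero.
  Let $\beta = \frac{1}{2\pi} \int_0^{2\pi} s^2 > 0$.

  \emph{Step 2: the noise.}
  By Lemma~\ref{lem:Linear} there is an isometry $g$ of $\bX$ such that $g h(\theta) = h(\theta - 1)$ for all $\theta$.
  Then for every integer $k$,
  \begin{gather}
    \label{eq:Rotated}
    \bE \, q_{h(\theta)}(g^k \xi^n) = c_n(\theta + k).
  \end{gather}
  Let $\xi_0^n, \xi_1^n, \ldots$ be independent copies of $\xi^n$, and define
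  \begin{gather*}
    \zeta_n = \frac{1}{\sqrt{n}} \sum_{k<n} g^k \xi_k^n, \qquad \chi_n = \frac{1}{\sqrt{n}} \sum_{k<n} s(k) \, g^k \xi_k^n.
  \end{gather*}
  Let $\zeta_n'$ be a copy of $\zeta_n$ which is independent of all the $\xi_k^n$.

  Fix $Q \in \cQ$ and extend it to $\bX$.
  For every $k$ we have $\bE \, Q(g^k \xi^n) = \sum_j Q(g^k y_j^n) \leq 1$.
  Since $F \leq \Lambda Q$, and by independence,
  \begin{gather}
    \label{eq:Moments}
    \bE\|\xi^n\|^2 \leq \Lambda, \qquad \bE\|\zeta_n\|^2 \leq \Lambda, \qquad \bE\|\chi_n\|^2 \leq \Lambda \|s\|_\infty^2.
  \end{gather}
  By Fact~\ref{fct:Gaussian}, the fourth moments are bounded uniformly in $n$ as well.
  For $f \in S_{\bX^*}$, each $f \circ g^k$ restricts to a functional of norm at most one on $X$.
  Therefore, by Lemma~\ref{lem:Certificate},
  \begin{gather}
    \label{eq:Weak}
    \bE f(\zeta_n)^2 \leq 4\Lambda\eta_n/(\Lambda-1)^2.
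  \end{gather}
  For $0 < \tau < 1$, define a random linear map $T_n\colon \ell^2_2 \to \bX$ by
  \begin{gather*}
    T_n e(\theta) = h(\theta) + \tau \bigl( \cos\theta \, \zeta_n + \sin\theta \, \zeta_n' \bigr).
  \end{gather*}
  We shall estimate $\bE \, R(T_n)(\chi_n)$ in two ways.

  \emph{Step 3: the perturbed plane is almost Euclidean.}
  Fix $\tau$.
  The vector $\cos\theta \, \zeta_n + \sin\theta \, \zeta_n'$ has the same law as $\zeta_n$, so
  \begin{gather*}
    \Phi_n(\theta) := \bE\|T_n e(\theta)\| = \bE\|h(\theta) + \tau\zeta_n\|.
  \end{gather*}
  This function is $1$-Lipschitz, and it is at least $1$ by Jensen's inequality.
  For $0 \leq l \leq n$, the vector $g^l \zeta_n$ has the law of $n^{-1/2} \sum_{l \leq k < n+l} g^k \xi_k^n$, which differs from $\zeta_n$ in only $2l$ terms.
  Applying the isometry $g^l$ and using \eqref{eq:Moments}, we get
  \begin{gather*}
    |\Phi_n(\theta) - \Phi_n(\theta - l)| \leq 2l\sqrt{\Lambda/n}.
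  \end{gather*}
  The positive integers are dense modulo $2\pi$, so the oscillation of $\Phi_n$ tends to zero.

  By \eqref{eq:Weak} and Fact~\ref{fct:Gaussian}, the variance of $\|T_n e(\theta)\|$ tends to zero for each $\theta$.
  The function $\theta \mapsto \|T_n e(\theta)\|$ is Lipschitz with constant $1 + \|\zeta_n\| + \|\zeta_n'\|$, which is bounded in probability.
  Considering finite nets of angles, we conclude that
  \begin{gather*}
    \sup_\theta \bigl| \|T_n e(\theta)\| - r_n \bigr| \to 0 \quad \text{in probability},
  \end{gather*}
  where $r_n = \Phi_n(0) \in \bigl[1, 1 + \sqrt{\Lambda}\bigr]$.
  By Lemma~\ref{lem:Linear} applied to $T_n/r_n$, and by homogeneity of $J$, it follows that $\|R(T_n)\| \to 0$ in probability.
  Since $\|R(T_n)\| \leq 3\|T_n\|$, its fourth moments are bounded, so the convergence also holds in $L^2$.
  Thus, for every fixed $\tau$,
  \begin{gather}
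    \label{eq:Zero}
    \lim_n \bE \, R(T_n)(\chi_n) = 0.
  \end{gather}

  \emph{Step 4: its duality map is not almost linear.}
  We expand $JT_n e(\theta)$ at $h(\theta)$ using \eqref{eq:DualityExpansion}, evaluate at $\chi_n$ and take expectations.
  The constant term vanishes because $\chi_n$ is centred.
  The term involving $\zeta_n'$ vanishes by independence, as do the cross terms between distinct $\xi_k^n$.
  By \eqref{eq:Rotated} we are left with
  \begin{gather*}
    \left| \bE \, JT_n e(\theta)(\chi_n) - \frac{\tau \cos\theta}{n} \sum_{k<n} s(k) \, c_n(\theta + k) \right| \leq \tau \varepsilon(\tau),
  \end{gather*}
  where
  \begin{gather*}
    \varepsilon(\tau) = \sup_n \, \Bigl( \bE \bigl[ \omega_1(\tau\|\zeta_n\|)^2 \|\zeta_n\|^2 \bigr] \Bigr)^{1/2} \bigl( \bE\|\chi_n\|^2 \bigr)^{1/2}.
  \end{gather*}
  Since $\omega_1$ is bounded and tends to zero at zero, and the fourth moments of $\|\zeta_n\|$ are bounded, we have $\varepsilon(\tau) \to 0$ as $\tau \to 0$.
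  Combining the cases $\theta = \pi/4$, $0$ and $\pi/2$ gives
  \begin{gather*}
    \bE \, R(T_n)(\chi_n) \geq \frac{\tau}{n\sqrt{2}} \sum_{k<n} s(k) \bigl( c_n(k + \pi/4) - c_n(k) \bigr) - 3\tau\varepsilon(\tau).
  \end{gather*}
  The integers are equidistributed modulo $2\pi$, and $c_n \to c$ uniformly.
  The right hand side therefore converges to $\tau \bigl( \beta/\sqrt{2} - 3\varepsilon(\tau) \bigr)$.
  For small $\tau$ this is strictly positive, contradicting \eqref{eq:Zero}.
\end{proof}

\section{Consequences and examples}
\label{sec:Consequences}

The hypothesis that the space be isomorphic to a Hilbert space can be replaced with conditions at single points.

\begin{cor}
  \label{cor:Finsler}
  Let $X$ be a $2$-Fra\"iss\'e space whose norm is twice differentiable at some non-zero point, with Hessian $q$.
  Then the following are equivalent:
  \begin{enumerate}
  \item The space $X$ is Hilbertian.
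  \item The form $q$ is coercive, that is, $q \geq cF$ for some $c > 0$.
  \item The norm of $X^*$ is twice differentiable at some non-zero point.
  \end{enumerate}
\end{cor}
\begin{proof}
  The first item implies the other two.
  By Theorem~B, it remains to show that each of those makes $X$ isomorphic to a Hilbert space.
  For the second item this is immediate, since $\sqrt{q}$ is an equivalent norm.

  Assume the third item.
  At the point of differentiability $x \in S_X$ there is $K$ such that
  \begin{gather*}
    F(x+v) + F(x-v) - 2F(x) \leq KF(v)
  \end{gather*}
  for all $v$.
  By almost transitivity, continuity and homogeneity, this holds at every $x$.
  Thus $X$ is uniformly smooth and has type $2$.
  Its duality map is then a continuous equivariant surjection $S_X \to S_{X^*}$, so $X^*$ is almost transitive.
  By the same argument $X^*$ has type $2$, so $X$ has cotype $2$.
  By Kwapie\'n's theorem \cite{Kwa}, a space of type $2$ and cotype $2$ is isomorphic to a Hilbert space.
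\end{proof}

Some such condition is necessary.
For $p > 2$ not an even integer, $L^p[0,1]$ is Fra\"iss\'e \cite{FLMT}, and its norm is twice differentiable away from zero.

\begin{rmk}
  \label{rmk:Limits}
  The proof of Theorem~B uses differentiability only through Lemma~\ref{lem:Hessian}.
  Its role is to make the second order effects of the rotated noises $g^k\xi_k^n$ add up linearly in Step~4.
  The curvature gap of Proposition~\ref{prp:Plane}, Theorem~A and the argument of Step~3 do not depend on it.
  A non-Euclidean Fra\"iss\'e renorming of Hilbert space, should one exist, must therefore be twice differentiable nowhere, although it satisfies \eqref{eq:Taylor} everywhere and all its Hilbertian subspaces are $1$-complemented.
\end{rmk}

\end{document}
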